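\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

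\title{A Virial Inequality and Local Decay in the Standard Model of
Non-relativistic Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the limiting absorption principle of Fr\"ohlich,
Griesemer and Sigal for non-relativistic quantum electrodynamics (QED) near the
ground state energy. It combines Mourre theory with a one-sided virial inequality
for the hard photons. No renormalization group, Feshbach--Schur map or
Pauli--Fierz transform is needed. The proof also covers the Nelson model, without
infrared regularization.
\end{abstract}

\section{Introduction}

In the standard model of non-relativistic QED, $n$ charged particles coupled to
photons are described by the Hamiltonian
\begin{equation}\label{H}
H=\sum_{j=1}^n\frac1{2m_j}\big(i\nabla_{x_j}+gA(x_j)\big)^2+V(x)+H_f
\end{equation}
on $\cH=\cH_p\otimes\cF$, where $\cH_p$ is the particle space and $\cF$ is the
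photon Fock space. One expects that, unless the system is in a bound state, it
emits photons which escape to infinity. This property, local decay, follows from
the limiting absorption principle (LAP), i.e., from the regularity of the
weighted resolvent up to the real axis.

The delicate energies are those just above $E:=\inf\spec H$, because their
distance to $E$ can be much smaller than any power of $g$. Fr\"ohlich, Griesemer
and Sigal proved the LAP at these energies twice: by a Mourre estimate in
\cite{FGS1}, and by the spectral renormalization group in \cite{FGS2}. The purpose
of this paper is to prove the main theorem of \cite{FGS2} by an argument simpler
than either. Besides textbook operator theory and the standard bounds on field
operators, we quote only the abstract Mourre theorem.

We now specify the model. The space $\cH_p$ is $L^2(\RR^{3n})$, or a subspace of
given symmetry under permutations of identical particles. The real potential $V$
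is bounded relative to the Laplacian, with relative bound zero. We assume that the
bottom, $e_0$, of the spectrum of
\[
H_p:=-\sum_{j=1}^n\frac1{2m_j}\nabla_{x_j}^2+V(x)
\]
is a simple isolated eigenvalue, with normalized eigenvector $\varphi_0$. The
distance from $e_0$ to the rest of $\spec H_p$ is denoted by $\e$. We fix a radius
$r$ such that $\|\one_{|x|>r}\varphi_0\|\le1/8$.

The one-photon space is $\fh=L^2(\RR^3\times\{1,2\})$, the field energy is
$H_f=\dG(\om)$ with $\om(k)=|k|$, and
\begin{equation}
A(y)=\sum_{\mu=1,2}\int e_\mu(k)\big(e^{ik\cdot y}a_\mu(k)
+e^{-ik\cdot y}a^*_\mu(k)\big)\frac{\chi(k)\,d^3k}{(2\pi)^3\sqrt{2|k|}}
\end{equation}
(see the Supplement for Fock space notation). The polarization vectors $e_\mu(k)$
are real, orthonormal and orthogonal to $k$, and depend only on $k/|k|$. Write
$\la\,\cdot\,\ra=(1+|\cdot|^2)^{1/2}$. The ultraviolet cut-off $\chi$ is real and
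smooth, and
\begin{equation}\label{chi}
|(k\cdot\nabla_k)^j\chi(k)|\le C_{j,N}\la k\ra^{-N}\qquad\text{for all }j,N\ge0 .
\end{equation}
In particular, $\chi$ may equal $1$ near $k=0$. The generator of dilatations is
\[
B:=\dG(i\Lambda),\qquad \Lambda:=k\cdot\nabla_k+\tfrac32 .
\]
Constants $c,C$ depend only on $n$, the masses, $\chi$, the relative bounds of
$V$, and upper bounds for $|e_0|$, $\e$ and $r$. Any further dependence is shown by
subscripts.

\begin{theorem}\label{main}
There is $c>0$ such that the following holds for $|g|\le c\,\e$. Let
$\Delta:=(E,E+\frac13\e)$, $\theta>\frac12$ and $0<\nu<\theta-\frac12$. Then the
boundary values below exist in norm for $\lambda\in\Delta$, and
\begin{equation}\label{LAP}
\la B\ra^{-\theta}(H-\lambda\pm i0)^{-1}\la B\ra^{-\theta}\in C^\nu(\Delta).
\end{equation}
\end{theorem}

As usual, $C^\nu(\Delta)$ consists of the functions that are of H\"older class
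$C^\nu$, in operator norm, on each compact subinterval of $\Delta$. Values
$\nu\ge1$ are allowed.

\begin{corollary}
For such $g,\theta,\nu$ and for $f\in C_0^\infty(\Delta)$,
\[
\|\la B\ra^{-\theta}e^{-iHt}f(H)\la B\ra^{-\theta}\|=O(|t|^{-\nu})
\qquad(|t|\to\infty).
\]
\end{corollary}

Indeed, by Stone's formula and \eqref{LAP}, this operator is the Fourier transform
of a compactly supported $C^\nu$ function.

\begin{remark}
Theorem I.1 of \cite{FGS2} is the same statement for subsets of
$(E,E+\frac1{12}\e)$; the argument there is carried out for $\theta\le1$. The
simplicity of $e_0$ is assumed in \cite{FGS2} as well, and the smoothness of
$\chi$ enters there through the derivatives $k\cdot\nabla_k$ in the norms.
\end{remark}

Away from $O(g^2)$-neighborhoods of $E$ and of the ionization threshold, the LAP
goes back to \cite{BFS,BFSS}. For infrared regular Nelson models it was proven at
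arbitrary coupling in \cite{GGM}. After \cite{FGS1,FGS2}, Chen, Faupin, Fr\"ohlich
and Sigal \cite{CFFS} replaced the renormalization group by a single
Feshbach--Schur map built from an infrared cut-off Hamiltonian. They treat a free
electron, with weights in the photon position, and indicate the changes for bound
electrons. Bony and Faupin \cite{BF} start from the Mourre estimate of \cite{FGS1}
and bound commutators of all orders. With position weights they obtain estimates
uniform up to $E$, a question not addressed here.

The work closest to ours is \cite{FGS1}. From it we take the plan of proving a
Mourre estimate for $B$, at distance of order $\sigma$ from $E$, by separating soft
photons ($|k|<\sigma$) from hard ones. The former give positivity and the latter
are removed by a virial argument. In \cite{FGS1} the virial theorem is applied to
the ground state of an infrared cut-off Hamiltonian $H_\sigma$. To return to $H$,
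one must then show that smoothed spectral projections of $H$ and $H_\sigma$, on
intervals of length of order $\sigma$, differ by $O(g\sigma)$. This is a factor
$\sigma$ better than power counting gives. Its proof requires a Pauli--Fierz
transform and soft photon bounds.

We avoid that estimate by treating the hard photons for $H$ itself. The proof has
three steps. First, a form bound and the min-max principle show that, at energy
$E+\sigma/3$, the soft photons carry energy at least $\sigma/6$
(Section~\ref{soft}). Next we check that $H$ is smooth with respect to $B$ at low
energies (Section~\ref{reg}). Finally, we show that the hard part of the commutator
is asymptotically nonnegative on approximate eigenvectors of $H$
(Section~\ref{hard}). The reason is the one-photon inequality
\begin{equation}\label{key}
\Big[\frac{e^{s\Lambda}-e^{-s\Lambda}}{4\sinh(s/2)},\,\om\Big]
=\om^{1/2}\,\frac{e^{s\Lambda}+e^{-s\Lambda}}2\,\om^{1/2}\le\om=[\Lambda,\om].
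\end{equation}
It says that replacing $\Lambda$ by a bounded difference quotient can only lower
the commutator with $\om$.

This use of \eqref{key} is the one ingredient that we believe to be new. Difference
quotients are a classical device in virial theorems \cite{W}. The induction in
Lemma~\ref{gap} is a rough version of the one in \cite{P,BFP}. The comparison of
resolvents in Section~\ref{reg} comes from the proofs of spatial decay in
\cite{BFS,G}, and the passage to a bounded function of $H$ is as in \cite{BF}.

Since gauge invariance plays no role, Theorem~\ref{main} holds for the Nelson model
too; see Remark~\ref{nelson}.

\section{Energy of the Soft Photons}\label{soft}

Let $p$ be the vector with the $3n$ components $(2m_j)^{-1/2}i\nabla_{x_j}$, and let
$G=G_x$ be the vector with the components
$(2m_j)^{-1/2}(2\pi)^{-3}(2|k|)^{-1/2}\chi(k)e_\mu(k)e^{-ik\cdot x_j}$. With
$\phi(F):=a(F)+a^*(F)$ we have
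\[
H=\Pi^2+V+H_f,\qquad\Pi:=p+g\phi(G),
\]
and, by \eqref{chi},
\begin{equation}\label{G}
|\Lambda^jG_x(k)|\le C_{j,N}\,(1+|k||x|)^j\,|k|^{-1/2}\la k\ra^{-N}.
\end{equation}
We write $\la X\ra_\psi:=\la\psi,X\psi\ra$, $H_f^{<\sigma}:=\dG(\om\one_{|k|<\sigma})$
and $H_f^{\ge\sigma}:=\dG(\om\one_{|k|\ge\sigma})$. The only infrared estimate we need
is the following case of \eqref{F1}: if $|F(k)|\le M|k|^{-1/2}\one_{|k|<\sigma}$, then
\begin{equation}\label{IR}
\|\phi(F)\psi\|^2\le CM^2\sigma\,\la H_f^{<\sigma}+\sigma\ra_\psi .
\end{equation}

Put $G^\sigma:=\one_{|k|\ge\sigma}G$ for $0\le\sigma\le\e$, and $G^\sigma:=0$ for
$\sigma>\e$. Define
\[
\Pi_\sigma:=p+g\phi(G^\sigma),\quad H_\sigma:=\Pi_\sigma^2+V+H_f,\quad
L_\sigma:=H_\sigma-\inf\spec H_\sigma .
\]
Thus $L:=L_0=H-E$, while $L_\sigma=H_p-e_0+H_f$ for $\sigma>\e$. Since
$k\cdot e_\mu(k)=0$,
\[
H_\sigma=H_p+H_f+2g\,\phi(G^\sigma)\cdot p+g^2\phi(G^\sigma)^2 .
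\]
From now on $|g|\le c\e$ with $c$ small. By \eqref{F1}, \eqref{F2} and the
Kato--Rellich theorem, every $H_\sigma$ is self-adjoint on the domain $\cD$ of
$p^2+H_f$, and for all $\sigma,\tau\ge0$
\begin{equation}\label{KR}
\begin{gathered}
\|\psi\|_{\cD}:=\|(p^2+H_f+1)\psi\|\le C\|(L_\sigma+1)\psi\|,\\
\|\Pi_\tau\psi\|^2+\|\phi(G^\tau)\psi\|^2\le C\la L_\sigma+1\ra_\psi .
\end{gathered}
\end{equation}

Let $\cH^{\ge\sigma}\subset\cH$ be the subspace with no photons in $\{|k|<\sigma\}$,
and let $K_\sigma$ be the restriction of $L_\sigma$ to it. In $H_\sigma$ the soft
photons are free. So, with respect to $\cH\cong\cH^{\ge\sigma}\otimes\cF^{<\sigma}$,
\begin{equation}\label{split}
L_\sigma=K_\sigma\otimes\one+\one\otimes H_f^{<\sigma}.
\end{equation}
In particular, $\inf\spec K_\sigma=0$ and $H_f^{<\sigma}\le L_\sigma$. We fix
$\eta:=1/100$.

\begin{lemma}\label{form}
If $c$ is small enough, then for all $0\le\tau<\sigma$
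\[
\pm(L_\tau-L_\sigma)\le\eta\,(L_\sigma+\sigma).
\]
\end{lemma}

\begin{proof}
For $\psi\in\cD$,
\begin{equation}\label{diff}
\la H_\tau-H_\sigma\ra_\psi
=g\rRe\big\la(\Pi_\tau+\Pi_\sigma)\psi,\phi(G^\tau-G^\sigma)\psi\big\ra .
\end{equation}
If $\sigma\le\e$, then \eqref{IR}--\eqref{split} bound the modulus of this by
\[
C|g|\,\la L_\sigma+1\ra_\psi^{1/2}\,\sigma^{1/2}\la L_\sigma+\sigma\ra_\psi^{1/2}
\le C|g|\,\la L_\sigma+\sigma\ra_\psi .
\]
If $\sigma>\e$, then \eqref{KR} bounds it by
$C|g|\la L_\sigma+1\ra_\psi\le C|g|\e^{-1}\la L_\sigma+\sigma\ra_\psi$. In both cases
$\pm(H_\tau-H_\sigma)\le\frac\eta2(L_\sigma+\sigma)$ for small $c$. Taking infima over
unit vectors gives $|\inf\spec H_\tau-\inf\spec H_\sigma|\le\frac\eta2\sigma$. The
lemma is the sum of these two inequalities.
\end{proof}

\begin{lemma}\label{gap}
For $0<\sigma\le2\e$ we have $\spec K_\sigma\subset\{0\}\cup[\sigma/2,\infty)$.
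\end{lemma}

\begin{proof}
It suffices to show that the second min-max value of $K_\sigma$ is at least
$\sigma/2$. For $\e<\sigma\le2\e$ the coupling vanishes and this value is $\e$,
because $e_0$ is simple. It remains to pass from $\sigma$ to $\tau=\sigma/2$.

The subspace $\cH^{\ge\tau}$ reduces both $L_\tau$ and $L_\sigma$. On it, $L_\sigma$ is
the direct sum of $K_\sigma$ and of its restriction to the states with at least one
photon in $\{\tau\le|k|<\sigma\}$. By \eqref{split}, the second summand is
$\ge\tau$. Hence the second min-max value of $L_\sigma$ on $\cH^{\ge\tau}$ is at least
$\tau$. By Lemma~\ref{form}, that of $K_\tau$ is at least
$(1-\eta)\tau-\eta\sigma\ge\tau/2$.
\end{proof}

Let $\cK:=\Ran\one_{[0,\e/2]}(L)$. For $0<\sigma\le\e$, a
\emph{$\sigma$-sequence} is a sequence of unit vectors $\psi_\ell\in\cK$ such that
$\|(L-\sigma/3)\psi_\ell\|\to0$.

\begin{proposition}\label{energy}
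Every $\sigma$-sequence satisfies
\[
\liminf_{\ell\to\infty}\la H_f^{<\sigma}\ra_{\psi_\ell}\ge\frac\sigma6,\qquad
\limsup_{\ell\to\infty}\la H_f^{<2\sigma}+2\sigma\ra_{\psi_\ell}\le3\sigma .
\]
\end{proposition}

\begin{proof}
Let $X:=\sigma(L+\sigma)^{-1}$ and $Y:=\sigma(L_\sigma+\sigma)^{-1}$. Inversion
reverses operator inequalities, so Lemma~\ref{form} with $\tau=0$ gives
$(1-\eta)X\le Y\le(1+\eta)X$. Thus $\|X-Y\|\le\eta$. As $(X-\frac34)\psi_\ell\to0$, we
get $\limsup\|(Y-\frac34)\psi_\ell\|\le\eta$. Therefore the projection
\[
Q:=\one_{(-1/12,\,1/12)}(Y-\tfrac34)=\one_{(\sigma/5,\,\sigma/2)}(L_\sigma)
\]
satisfies $\limsup\|(1-Q)\psi_\ell\|\le12\eta$. By \eqref{split} and
Lemma~\ref{gap}, $Q$ commutes with $H_f^{<\sigma}$, and $K_\sigma\otimes\one$ vanishes
on $\Ran Q$. Hence $H_f^{<\sigma}\ge L_\sigma Q\ge\frac\sigma5Q$. The first claim
follows, since $\frac15(1-144\eta^2)\ge\frac16$. The second follows from
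\[
H_f^{<2\sigma}+2\sigma\le L_{2\sigma}+2\sigma\le(1-\eta)^{-1}(L+2\sigma).\qedhere
\]
\end{proof}

\section{Smoothness under Dilatations}\label{reg}

The unitary group $u_s:=e^{s\Lambda}$ acts by $(u_sF)(k)=e^{3s/2}F(e^sk)$, so that
$u_s\om u_s^*=e^s\om$. The group $U_s:=e^{-isB}=\Gamma(u_s)$ preserves $\cD$, and
\begin{equation}\label{Ls}
L(s):=U_sLU_s^*=H_p-E+e^sH_f+2g\,\phi(u_sG)\cdot p+g^2\phi(u_sG)^2 .
\end{equation}
Each derivative in $s$ produces a power of $|x|$. We therefore use the spaces
$\cH^{(m)}$ and $\cD^{(m)}$, $m=0,1,\dots$, with the norms $\|\la x\ra^m\psi\|$ and
$\|\la x\ra^m\psi\|_\cD$.

\begin{proposition}\label{smooth}
Let $f\in C_0^\infty((-\infty,\frac23))$. Then $s\mapsto U_sf(L/\e)U_s^*$ is
$C^\infty$ in norm, and $\|f(L/\e)\|_{\cH\to\cD^{(m)}}\le C_{f,m}\,\e^{-m}$.
\end{proposition}

\begin{proof}
Let $P:=\one_{|x|\le r}$ and $P_0:=|\varphi_0\ra\la\varphi_0|$. By the choice of $r$,
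$P_0\le PP_0P+\frac14\le P+\frac14$. Hence
$L_{2\e}\ge\e(1-P_0)\ge\e(\frac34-P)$, and Lemma~\ref{form} gives
\[
L+\e P\ge(1-\eta)\tfrac34\e-2\eta\e>\tfrac23\e .
\]
So $f(L/\e+P)=0$. By the Helffer--Sj\"ostrand formula \cite{D}, there is a compactly
supported complex measure $\mu_f$ on $\CC$, with $\int|\rIm z|^{-j}d|\mu_f|<\infty$ for
all $j$, such that $f(S)=\int(S-z)^{-1}d\mu_f(z)$ for every self-adjoint $S$.
Subtracting the formulas for $S=L/\e$ and $S=L/\e+P$, we obtain
\begin{equation}\label{HS}
f(L/\e)=\e^2\int(L-\e z)^{-1}P\cdot P(L+\e P-\e z)^{-1}\,d\mu_f(z).
\end{equation}

Let $R$ be either of the two resolvents in \eqref{HS}, or its adjoint. We claim that
\begin{equation}\label{R}
\|R\|_{\cH^{(m)}\to\cD^{(m)}}\le C_{f,m}\,|\e\rIm z|^{-m-1}.
\end{equation}
For $m=0$ this follows from \eqref{KR}. For $m\ge1$ let
$w:=\la x\ra^m(1+\delta\la x\ra)^{-m}$ with $0<\delta\le1$. Then
$wR=Rw+R[\Pi^2,w]R$. The first and second derivatives of $w$ are
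$O(\la x\ra^{m-1})$, so $[\Pi^2,w]=\Pi\cdot[p,w]+[p,w]\cdot\Pi$ is bounded from
$\cD^{(m-1)}$ to $\cH$, uniformly in $\delta$. Letting $\delta\to0$ gives \eqref{R} by
induction. Since $P$ is bounded from $\cH$ to every $\cH^{(m)}$, \eqref{HS} and
\eqref{R} prove the norm bound.

Now let $|s|\le1$. The operator $R(s):=U_sRU_s^*$ also obeys \eqref{R}. By
\eqref{G}, $\|\partial_s^ju_sG_x\|_\om\le C_j\la x\ra^j$. By \eqref{F1} and \eqref{F2},
the termwise derivatives $L^{(j)}(s)$ of \eqref{Ls} are therefore uniformly bounded
from $\cD^{(m+j)}$ to $\cH^{(m)}$. Taylor's formula gives
\[
L^{(j)}(s+\delta)-L^{(j)}(s)-\delta L^{(j+1)}(s)=O(\delta^2)
\quad\text{from }\cD^{(m+j+2)}\text{ to }\cH^{(m)}.
\]
As $P$ commutes with $U_s$, the resolvent identity now shows that $R(s)$ is norm
differentiable from $\cH^{(m+3)}$ to $\cD^{(m)}$, with derivative $-R(s)L'(s)R(s)$.
Each differentiation thus costs finitely many powers of $\la x\ra$, and $P$ absorbs
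any number of them. It follows that $R(s)P$ is norm $C^\infty$ on $\cH$, and that its
derivatives are finite sums of products
\[
\pm R(s)L^{(j_1)}(s)R(s)\cdots L^{(j_l)}(s)R(s)P .
\]
By \eqref{R} these are bounded by powers of $|\e\rIm z|^{-1}$. Taking adjoints gives
the same for $PR(s)$. Hence \eqref{HS}, conjugated by $U_s$, can be differentiated
under the integral any number of times. The group property extends this to all $s$.
\end{proof}

Choosing a fixed $f$ equal to $1$ on $[0,\frac12]$, we get $\cK\subset\cD^{(m)}$ and
\begin{equation}\label{loc}
\|\la x\ra^m\Pi\psi\|\le C_m\|\la x\ra^m\psi\|_\cD\le C_m'\,\e^{-m}\|\psi\|
\qquad(\psi\in\cK).
\end{equation}
Next, fix a smooth nondecreasing function $h$ with $h(t)=t$ for $t\le\frac12$, and $h$
constant for $t\ge\frac35$. Put
\[
T:=\e\,h(L/\e).
\]
Then $T=L$ on $\cK$, and both $T$ and $L$ are $\ge\e/2$ on $\cK^\perp$. On $[0,\infty)$,
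$h$ differs by a constant from a function in $C_0^\infty((-\infty,\frac23))$. So
$T(s):=U_sTU_s^*$ is norm $C^\infty$. We write $T':=T'(0)=i[T,B]$ and
\begin{equation}\label{W}
W_\psi(F):=2g\rRe\la\Pi\psi,\phi(F)\psi\ra .
\end{equation}

\begin{lemma}\label{comm}
For $\psi\in\cK$ we have $\la T'\ra_\psi=\la H_f\ra_\psi+W_\psi(\Lambda G)$.
\end{lemma}

\begin{proof}
Since $T\psi=L\psi$,
\[
\la U_s\psi,(T(s)-T)\psi\ra=\la U_sL\psi,\psi\ra-\la U_s\psi,L\psi\ra
=\la U_s\psi,(L(s)-L)\psi\ra .
\]
Divide by $s$ and let $s\to0$. As $\psi\in\cD^{(2)}$, we get
$\la T'\ra_\psi=\la L'(0)\ra_\psi$. The latter is the derivative at $s=0$ of
$\|(p+g\phi(u_sG))\psi\|^2+e^s\la H_f\ra_\psi$.
\end{proof}

\section{A Virial Inequality for the Hard Photons}\label{hard}

Fix a smooth $q_0:\RR\to[0,1]$ with $q_0=0$ on $(-\infty,1]$ and $q_0=1$ on
$[2,\infty)$. Given $\sigma$, let $q$ be multiplication by $q_0(|k|/\sigma)$.

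\begin{proposition}\label{virial}
Every $\sigma$-sequence satisfies
\[
\liminf_{\ell\to\infty}\Big(\la H_f^{\ge\sigma}\ra_{\psi_\ell}
+W_{\psi_\ell}(q\Lambda qG)\Big)\ge0 .
\]
\end{proposition}

\begin{proof}
For $0<s\le1$ define
\[
\Lambda_s:=\frac{u_s-u_{-s}}{4\sinh(s/2)},\qquad t:=q\Lambda_sq,\qquad Z:=\dG(t).
\]
From $u_s\om^{1/2}=e^{s/2}\om^{1/2}u_s$ we get
$[u_{\pm s},\om]=\pm2\sinh(s/2)\,\om^{1/2}u_{\pm s}\om^{1/2}$. Since $u_{\pm s}$ are
unitary, this proves \eqref{key}. As $q$ commutes with $\om$,
\begin{equation}\label{t}
[t,\om]=q[\Lambda_s,\om]q\le q^2\om\le\om\one_{|k|\ge\sigma}.
\end{equation}

The operator $t$ is bounded and skew-adjoint, and acts only on photons with
$|k|\ge\sigma$. The number of these is at most $H_f/\sigma$, so
\begin{equation}\label{Z}
\|Z\psi\|\le\|t\|\,\sigma^{-1}\|H_f\psi\| .
\end{equation}
Let $\psi\in\cD$ have a bounded number of photons. Then $Z\psi\in\cD$, because $t$
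preserves the domain of $\om$. Moreover, $Z$ is skew-symmetric and commutes with $p$
and $V$, and $[Z,\Pi]=g\phi(tG)$ by \eqref{F3}. Using \eqref{t}, we obtain
\begin{align*}
-2\rRe\la(L-\sigma/3)\psi,Z\psi\ra&=\la\dG([t,\om])\ra_\psi+W_\psi(tG)\\
&\le\la H_f^{\ge\sigma}\ra_\psi+W_\psi(tG).
\end{align*}
The first and last expressions are continuous on $\cD$, so the inequality between
them holds for all $\psi\in\cD$. For $\psi=\psi_\ell$ the left side tends to zero,
since $\|Z\psi_\ell\|$ is bounded by \eqref{Z} and \eqref{KR}. Thus, for each fixed $s$,
\begin{equation}\label{fixed}
\liminf_{\ell\to\infty}\Big(\la H_f^{\ge\sigma}\ra_{\psi_\ell}
+W_{\psi_\ell}(q\Lambda_sqG)\Big)\ge0 .
\end{equation}

The function $qG$ obeys \eqref{G} too. By Taylor's formula,
$\|(\Lambda_s-\Lambda)qG_x\|_\om\le Cs\la x\ra^2$. Hence \eqref{F1} and \eqref{loc} give
\[
|W_{\psi_\ell}(q(\Lambda_s-\Lambda)qG)|
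\le Cs\,\|\la x\ra^2\Pi\psi_\ell\|\,\|(H_f+1)^{1/2}\psi_\ell\|\le Cs\,\e^{-2},
\]
uniformly in $\ell$. Letting $s\to0$ in \eqref{fixed} completes the proof.
\end{proof}

\section{Mourre Estimate}

\begin{theorem}\label{mourre}
Let $c$ be small enough and $0<\sigma\le\e$. There is an open interval $J$ with
$\sigma/3\in J\subset(0,\e/2)$ such that
\[
\one_J(T)\,T'\,\one_J(T)\ge\frac\sigma8\,\one_J(T).
\]
\end{theorem}

\begin{proof}
For $J\subset(0,\e/2)$ we have $\one_J(T)=\one_J(L)$. If the claim fails, then
shrinking $J$ to the point $\sigma/3$ produces a $\sigma$-sequence with
$\la T'\ra_{\psi_\ell}<\sigma/8$. By Lemma~\ref{comm}, for $\psi=\psi_\ell$,
\begin{equation}\label{three}
\la T'\ra_\psi=\la H_f^{<\sigma}\ra_\psi
+\Big(\la H_f^{\ge\sigma}\ra_\psi+W_\psi(q\Lambda qG)\Big)+W_\psi(F),
\end{equation}
where $F:=\Lambda G-q\Lambda qG=(1-q^2)\Lambda G-q\,(k\cdot\nabla_kq)\,G$. Since
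$|k\cdot\nabla_kq|\le C$, \eqref{G} implies
\[
|F_x(k)|\le C(1+\sigma|x|)\,|k|^{-1/2}\one_{|k|<2\sigma}.
\]
Apply \eqref{IR}, at scale $2\sigma$, for each $x$. By \eqref{loc} and $\sigma\le\e$ we
have $\|(1+\sigma|x|)\Pi\psi\|\le C$. Therefore
\[
|W_\psi(F)|\le C|g|\,\sigma^{1/2}\la H_f^{<2\sigma}+2\sigma\ra_\psi^{1/2}.
\]
Inserting this and Propositions~\ref{energy} and \ref{virial} into \eqref{three}, we
find
\[
\liminf_{\ell\to\infty}\la T'\ra_{\psi_\ell}\ge\frac\sigma6-C|g|\sigma ,
\]
with $C$ independent of $\sigma$. For small $c$ this exceeds $\sigma/8$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the abstract Mourre theorem for bounded operators.

\begin{theorem}\label{abstract}
Let $T$ and $B$ be self-adjoint, with $T$ bounded. Assume that
$s\mapsto e^{-isB}Te^{isB}$ is norm $C^\infty$, with derivative $T'$ at $s=0$, and that
$\one_J(T)T'\one_J(T)\ge a\one_J(T)$ for an open interval $J$ and some $a>0$. Then, for
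$\theta>\frac12$, the norm limits
$\la B\ra^{-\theta}(T-\lambda\pm i0)^{-1}\la B\ra^{-\theta}$ exist for $\lambda\in J$.
They belong to $C^\nu(J)$ for all $0<\nu<\theta-\frac12$.
\end{theorem}

For the existence of the limits see \cite{M,JMP}. Their regularity is proven in
\cite{S1}, even in the H\"older--Zygmund class of order $\theta-\frac12$. The
formulation for bounded operators can be found in \cite[Theorems 3.2 and 3.3]{S2}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_0\in\Delta$ and $\sigma:=3(\lambda_0-E)\in(0,\e)$. By
Proposition~\ref{smooth} and Theorem~\ref{mourre}, Theorem~\ref{abstract} applies to
$T=\e h(L/\e)$ on an interval $J\subset(0,\e/2)$ containing $\lambda_0-E$. The
operators $L$ and $T$ agree on $\cK$ and are $\ge\e/2$ on $\cK^\perp$. Hence
$(L-z)^{-1}-(T-z)^{-1}$ extends to a norm analytic function on $\{\rRe z<\e/2\}$. Since
$L=H-E$, this proves \eqref{LAP} on the neighborhood $E+J$ of $\lambda_0$, and
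$\lambda_0$ was arbitrary.
\end{proof}

\begin{remark}\label{nelson}
The Nelson Hamiltonian is $H_p+H_f+g\phi(G)$, with scalar bosons and
$G_x(k)=\kappa(k)|k|^{-1/2}\sum_je^{-ik\cdot x_j}$. If $\kappa$ satisfies \eqref{chi} for
$k\ne0$, then \eqref{G} holds, and the proof applies with the following substitutions.
The right side of \eqref{diff} becomes $g\la\phi(G^\tau-G^\sigma)\ra_\psi$, the
interaction in \eqref{Ls} becomes $g\phi(u_sG)$, and $[\Pi^2,w]$ becomes $[p^2,w]$.
Definition \eqref{W} becomes $W_\psi(F):=g\la\phi(F)\ra_\psi$, so $\psi$ replaces
$\Pi\psi$ in the bounds on $W_\psi$. The case $\kappa(0)\neq0$ is included; we never used
that $E$ is an eigenvalue.
\end{remark}

\section{Supplement: Operators on the Fock Space}

The space $\cF$ is the direct sum of the symmetric tensor powers of $\fh$. On the
$l$-th power, $\Gamma(u)$ acts as $u\otimes\dots\otimes u$, and $\dG(t)$ acts as the sum
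of $l$ copies of $t$, one in each factor. Splitting $\fh$ into the functions supported
in $\{|k|\ge\sigma\}$ and in $\{|k|<\sigma\}$ gives
$\cF\cong\cF^{\ge\sigma}\otimes\cF^{<\sigma}$. The operators $a^*(F)$ and $a(F)$ are
linear and antilinear in $F\in\fh$, respectively, and $[a(F),a^*(F')]=\la F,F'\ra$.

The Cauchy--Schwarz inequality gives
\begin{gather*}
\|a(F)\psi\|\le\|\om^{-1/2}F\|\,\|H_f^{1/2}\psi\|,\\
\|a(F)a(F')\psi\|\le\|\om^{-1/2}F\|\,\|\om^{-1/2}F'\|\,\|H_f\psi\| .
\end{gather*}
Put $\|F\|_\om:=\|F\|+\|\om^{-1/2}F\|$. With the commutation relations one obtains the
standard bounds
\begin{align}
\|\phi(F)\psi\|&\le2\|\om^{-1/2}F\|\,\|H_f^{1/2}\psi\|+\|F\|\,\|\psi\|,\label{F1}\\
\|\phi(F)\phi(F')\psi\|&\le C\|F\|_\om\|F'\|_\om\|(H_f+1)\psi\| .\label{F2}
\end{align}
If $F$ vanishes for $|k|\ge\sigma$, then $H_f$ can be replaced by $H_f^{<\sigma}$ in
\eqref{F1}. When $F$ depends on $x$, these bounds are applied for each $x$ and each
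component. Finally, let $u$ be unitary, and let $t$ be bounded and skew-adjoint and
preserve the domain of $\om$. On vectors in the domain of $H_f$ with a bounded number
of photons,
\begin{equation}\label{F3}
\begin{gathered}
\Gamma(u)\phi(F)\Gamma(u)^*=\phi(uF),\qquad[\dG(t),\phi(F)]=\phi(tF),\\
[\dG(t),H_f]=\dG([t,\om]).
\end{gathered}
\end{equation}

\end{document}
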